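\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{im}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dist}{\operatorname{dist}}

\title{An exponential Cheeger inequality for coboundary expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steenbergen, Klivans and Mukherjee showed that the spectral gap $\lambda^k$ of a simplicial complex is not bounded below by any power of its $\Z_2$ coboundary Cheeger number $h^k$. We prove that every complex on $n$ vertices nevertheless satisfies $\lambda^k\geq n\exp(-(2n/h^k)^{C})$, with $C$ depending only on $k$. The exponential is necessary for every $k\geq1$, and for $k=1$ we show that the best exponent is $2$, up to logarithmic factors. We also construct complexes of bounded degree, including simplicial balls, whose Cheeger numbers stay bounded away from zero while their spectral gaps decay exponentially. This answers a question of Gundert and Wagner.
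\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
In a graph with $n$ vertices and maximum degree $D$, edge expansion $h$ forces a spectral gap $\lambda$. The Cheeger inequality (see \cite{Mohar}) gives
\begin{equation}\label{graph}
\lambda\geq\frac{h^2}{2D},\qquad\text{and in particular}\qquad \frac{\lambda}{n}\geq\frac12\Big(\frac hn\Big)^2 .
\end{equation}
On a simplicial complex both quantities have analogues in each dimension $k$. The coboundary map yields an eigenvalue $\lambda^k$ over $\R$ and a Cheeger number $h^k$ over $\Z_2$ \cite{LM,MW,Gromov,DK}. The boundary map likewise yields $\lambda_k$ and $h_k$.

Steenbergen, Klivans and Mukherjee \cite{SKM} proved that $\lambda_m\geq h_m^2/(2(m+1))$ for $m$-dimensional complexes in which each $(m-1)$-simplex has at most two cofaces. For the cochain complex they built $m$-balls with $h^{m-1}\geq1/t$ and $\lambda^{m-1}\leq m^{1-t}$, which rules out a polynomial inequality. They also asked what happens in the intermediate dimensions.

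The Cheeger numbers of their balls tend to zero, so a weaker inequality remained possible. Gundert and Wagner \cite{GW} pose the question whether coboundary expansion can stay bounded away from zero while spectral expansion tends to zero. We know of no earlier answer.

\subsection{Main Results}
We show that for $k\geq1$ the first inequality in \eqref{graph} has no analogue of any shape, whereas the second has one with an exponential in place of the square. Precise statements are in Section \ref{main}.

We begin with the negative result, Proposition \ref{bounded}. For all $1\leq k\leq m-1$ there are contractible $m$-complexes of bounded degree on $n\to\infty$ vertices with
\[ h^k\geq c,\qquad h_{k+1}\geq c,\qquad \lambda^k=\lambda_{k+1}\leq e^{-cn}. \]
This answers the question of Gundert and Wagner, with the fastest possible rate of decay. For $k=m-1$ each $(m-1)$-simplex has at most three cofaces, and for $k\leq m-2$ the complexes are balls. Thus the inequality of \cite{SKM} extends neither from two cofaces to three nor to the intermediate dimensions of a ball.

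Our main result, Theorem \ref{cheeger}, is positive. Every simplicial complex on $n$ vertices satisfies, in every dimension $k$,
\[ \frac{\lambda^k}{n}\geq\exp\Big(-\Big(\frac{2n}{h^k}\Big)^{C}\Big), \]
where $C$ depends only on $k$. Nothing is assumed about branching, orientability, torsion, links or the lower skeleton. Proposition \ref{sharp} shows that the exponent cannot be less than $k+1$ when $k\geq1$. For $k=1$ we prove the matching bound
\[ \frac{\lambda^1}{n}\geq\exp\Big(-C\Big(\frac{n}{h^1}\Big)^{2}\log^3\frac{2n}{h^1}\Big). \]
We do not determine the best exponent for $k\geq2$.

\subsection{Related Work}
The reverse (Buser) inequality fails even for dense complexes \cite{GW}, so we consider only lower bounds on eigenvalues. Cheeger-type inequalities for other isoperimetric constants appear in \cite{PRT,GS}. Jost and Zhang \cite{JZ} and Botnan and Dong \cite{BD} use an $\ell^1$ constant with integer or real coefficients, and for general complexes their bounds lose a factor depending on the number of simplexes. The chain inequality of \cite{SKM} has been extended to CW complexes \cite{Sch} and to persistent Laplacians of pseudomanifolds \cite{BD}.

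For the $\Z_2$ Cheeger number of an arbitrary complex, what was known is that $h^k>0$ implies $\lambda^k>0$ \cite{GW}. Black, Maxwell and Nayyeri \cite{BMN} showed that a nonzero gap is at worst exponentially small in the number of simplexes, and that this can occur. Theorem \ref{cheeger} replaces the number of simplexes by a power of $n/h^k$.

Our examples iterate a map of degree two. This device underlies the classical dyadic solenoid, and Newman \cite{Newman}, following Speyer, used it to produce large torsion. We also use a coloring lemma from \cite{Newman}. What we add to these constructions is control of the Cheeger numbers. The proof of Theorem \ref{cheeger} uses Garland's localization \cite{Garland} and adapts the locally minimal cochains and fat faces of \cite{KKL,EK}. Its central step is a vertex sampling lemma, in the spirit of property testing \cite{GGR}. Sampling of top-dimensional simplexes was studied in \cite{DK}.

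\section{Main Results}

Throughout, $c$ and $C$ are positive constants that depend only on the dimensions $k,m$ and may change from line to line.

\subsection{Simplicial Complexes}
A complex $X$ is a nonempty family of subsets of a ground set $V$, closed under inclusion. We put $n=|V|$ and allow elements of $V$ that are not vertices. The empty set is the $(-1)$-simplex. The subcomplex induced on $U\subseteq V$ is $X[U]$. For $\tau\in X$, the star $\st\tau$ is the set of all simplexes containing $\tau$, and
\[ X_\tau=\{\sigma\setminus\tau:\sigma\in\st\tau\} \]
is regarded as a complex on the same ground set $V$. A family of complexes has \emph{bounded degree} if the number of simplexes containing a vertex is uniformly bounded.

An \emph{$s$-sample} is the set of values of $s$ independent uniform points of $V$. It contains a given $j$-element set with probability at most $(s/n)^j$.

\subsection{Chain and Cochain Complexes}
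We use reduced chains and cochains over $F=\Z_2$ or $\R$, and identify the two, so that $\delta$ is the transpose of $\partial$. The space of $k$-cocycles is $Z^k=Z^k(X;F)$.

A $k$-cochain $f$ and an oriented simplex $\tau$ define a $(k-|\tau|)$-cochain $f_\tau(\rho)=f(\tau\rho)$ on $X_\tau$. The definition of $\delta$ gives
\begin{equation}\label{local}
(\delta f)_\tau=\pm\,\delta f_\tau+\sum_{x\in\tau}\pm f_{\tau\setminus x}\big|_{X_\tau}.
\end{equation}
For a cochain $\psi$ on $X_\tau$, let $\tau*\psi$ be the cochain supported on $\st\tau$ with $(\tau*\psi)_\tau=\psi$. Then $\delta(\tau*\psi)=\pm\,\tau*\delta\psi$.

\subsection{Laplacians and Eigenvalues}
With real coefficients and Euclidean distance, set
\[ \lambda^k=\min_{f\in C^k\setminus\im\delta}\frac{\norm{\delta f}_2^2}{\dist(f,\im\delta)^2},\qquad
\lambda_k=\min_{f\in C_k\setminus\im\partial}\frac{\norm{\partial f}_2^2}{\dist(f,\im\partial)^2}. \]
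If $\lambda^k\neq0$, it is the least nonzero eigenvalue of $L_k^{\rm up}=\partial\delta$. If also $\lambda_{k+1}\neq0$, then $\lambda^k=\lambda_{k+1}$. A $k$-cycle $z$ is orthogonal to $\im\delta$, so
\begin{equation}\label{test}
\lambda^k\leq\norm{\delta f}_2^2\,\norm z_2^2/\langle f,z\rangle^2\qquad\text{whenever }\langle f,z\rangle\neq0.
\end{equation}
On a complex with at most $s$ vertices we have $\norm{\delta f}_2^2\leq s\norm f_2^2$, since $\delta$ is a submatrix of the coboundary matrix of a full simplex. The next lemma is standard; compare \cite{BMN}.

\begin{lemma}\label{integer}
Let $A$ be an integer matrix with at most $q$ columns and operator norm at most $\sqrt M$, where $M\geq1$. The nonzero eigenvalues of $A^TA$ are at least $M^{-q}$. In particular, on a complex with at most $s$ vertices, the nonzero eigenvalues of $L_j^{\rm up}$ for $j\leq k$ are at least $s^{-s^{k+1}}$.
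\end{lemma}
\begin{proof}
Each is at most $M$. Their product is, up to sign, a coefficient of the characteristic polynomial, so it is a positive integer.
\end{proof}

\subsection{Cheeger Numbers}
With $\Z_2$ coefficients, Hamming norm $\norm\cdot$ and Hamming distance, set
\[ h^k=\min_{\phi\in C^k\setminus\im\delta}\frac{\norm{\delta\phi}}{\dist(\phi,\im\delta)},\qquad
h_k=\min_{\phi\in C_k\setminus\im\partial}\frac{\norm{\partial\phi}}{\dist(\phi,\im\partial)}. \]
When $h^k$ is defined, it is at most $n$.

Our induction needs a version of expansion that tolerates cohomology. Write $\wt f=\norm f$ over $\Z_2$ and $\wt f=\norm f_2^2$ over $\R$. A $k$-cochain $f$ is \emph{minimal} if it has the least weight in $f+Z^k$.

\begin{definition}
Let $k\geq-1$ and $0<\eps\leq1/2$. In dimension $k$, the complex $X$ is \emph{$\eps$-expanding over $F$} if $\wt\delta f\geq\eps n\wt f$ for every minimal $f\in C^k(F)$. It is \emph{$\eps$-good} if it is $\eps$-expanding over $\Z_2$ and $\delta^k$ has the same rank over $\Z_2$ as over $\R$.
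\end{definition}

Reduction modulo $2$ cannot raise the rank of an integer matrix. Hence, if $h^k>0$,
\[ \dim Z^k(\R)\leq\dim Z^k(\Z_2)=\dim\im\delta^{k-1}(\Z_2)\leq\dim\im\delta^{k-1}(\R)\leq\dim Z^k(\R). \]
In that case $X$ is $(h^k/2n)$-good, and it is $\eta$-expanding over $\R$ exactly when $\lambda^k\geq\eta n$.

\subsection{Additional Notation and Preliminary Results}
The plan is to apply Lemma \ref{integer} to a sample whose size does not depend on $n$. Lemma \ref{links} shows that goodness passes to links. Lemma \ref{sampling} shows that a sample has no cocycles beyond those it inherits from $X$. Lemmas \ref{small} and \ref{transfer} then carry the spectral gap of the sample back to $X$.

Fix the dimension $k$. The complex $X_\tau$ is always considered in dimension $k-|\tau|$, and it is called a \emph{link} if $1\leq|\tau|\leq k+1$. Given a $k$-cochain $f$, put
\[ a_\tau=\frac{\wt f_\tau}{n^{k+1-|\tau|}},\qquad b_\tau=\frac{\wt(\delta f)_\tau}{n^{k+2-|\tau|}}. \]
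Over either field, if the link $X_\tau$ is $\eta$-expanding and $f_\tau$ is minimal, then \eqref{local} gives
\begin{equation}\label{density}
\eta\,a_\tau\leq(k+2)\Big(b_\tau+\sum_{x\in\tau}a_{\tau\setminus x}\Big).
\end{equation}
If $f$ is minimal then so is each $f_\tau$, because $\tau*\psi$ is a cocycle whenever $\psi$ is.

\begin{lemma}\label{links}
If $X$ is $\eps$-good and $n\geq\eps^{-C}$, then every link is $\eps$-good.
\end{lemma}
\begin{proof}
We work over $\Z_2$. Let $0\leq j\leq k+1$, and suppose that all links $X_\rho$ with $|\rho|>j$ are $\eta$-expanding. Put $\Lambda=(k+2)^2/\eta$ and $\gamma=\Lambda^{-k-2}$, and suppose $n\geq1/\gamma$. We claim:
\begin{quote}
If $\phi$ is minimal, $\norm\phi\leq\gamma n^{k+1-j}$, and $\delta\phi$ is supported on $\st\tau$, then $\phi$ is supported on $\st\tau$.
\end{quote}
Consider only simplexes $\rho\not\supseteq\tau$, a family closed under taking subsets. They satisfy $b_\rho\leq1/n\leq\gamma$, and $a_\rho\leq\gamma$ if $|\rho|=j$. By \eqref{density} and induction, $a_\rho\leq\Lambda^{|\rho|-j}\gamma$ for $j\leq|\rho|\leq k+1$. For $|\rho|=k+1$ this gives $a_\rho<1$, that is, $\phi(\rho)=0$. The claim follows.

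Now let $|\tau|=j\geq1$, let $\psi$ be minimal on $X_\tau$, and let $\phi$ be minimal in $\tau*\psi+Z^k$. Then $\norm{\delta\psi}\geq\eps n\norm\phi$. If $\phi$ is supported on $\st\tau$, then $\norm\phi\geq\norm\psi$. Otherwise the claim gives $\norm\phi>\gamma n^{k+1-j}\geq\gamma\norm\psi$. So $X_\tau$ is $\eps\gamma$-expanding. Starting from $j=k+1$ and $\eta=\eps$ and descending, we find that all links are $\eps^C$-expanding.

We may therefore use the claim with $j=0$. A minimal $\phi$ with $\delta\phi$ supported on $\st\tau$, $\tau\neq\emptyset$, has $\norm\phi\leq n^k/\eps\leq\gamma n^{k+1}$. Hence it is always supported on $\st\tau$, and the previous paragraph shows that $X_\tau$ is in fact $\eps$-expanding.

It remains to compare ranks. Let $r_F$ be the rank of $\delta^k$ over $F$, let $r'_F$ be the rank of its rows outside $\st\tau$, and let $r''_F$ be the rank of the coboundary map of $X_\tau$. The coboundaries supported on $\st\tau$ form a space of dimension $r_F-r'_F$. This space contains all $\tau*\delta\psi$, and we have just shown that over $\Z_2$ it contains nothing else. Thus
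\[ r''_\R\leq r_\R-r'_\R\leq r_{\Z_2}-r'_{\Z_2}=r''_{\Z_2}\leq r''_\R. \qedhere\]
\end{proof}

Call $U\subseteq V$ \emph{full for $X$} if every element of $Z^k(X[U];\Z_2)$ extends to a cocycle of $X$.

\begin{lemma}\label{real}
If $X$ is $\eps$-good and $U$ is full for $X$, then every real $k$-cocycle of $X[U]$ extends to a real cocycle of $X$.
\end{lemma}
\begin{proof}
The integer cocycles form a direct summand of the integer cochains, of rank $\dim Z^k(\R)=\dim Z^k(\Z_2)$. So a basis of them reduces to a basis of $Z^k(\Z_2)$. Restricted to $X[U]$, these vectors have real rank at least their rank modulo $2$, which is $\dim Z^k(X[U];\Z_2)\geq\dim Z^k(X[U];\R)$.
\end{proof}

Given $U$ and a simplex $\tau$ disjoint from it, the \emph{$\tau$-block} is the set of simplexes $\sigma$ with $\sigma\setminus U=\tau$. It is a copy of $X_\tau[U]$. The values of $\delta f$ on the $\tau$-block depend only on the values of $f$ on the blocks of $\tau$ and of the sets $\tau\setminus x$. Adding $\tau*\psi$ to $f$ changes only the blocks of sets containing $\tau$.

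\begin{lemma}\label{sampling}
There are integers $c_{-1}\leq c_0\leq c_1\leq\cdots$ with the following property. Let $X$ be $\eps$-good in dimension $k$, let $r\geq\max\{c_k,1/\eps\}$ be an integer, and let $T\subseteq V$ have $|T|\leq e^r$. If $S$ is an $s$-sample with $r^{c_k}\leq s\leq e^r$, then $T\cup S$ is full for $X$ with probability at least $1-e^{-r}$.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=-1$, either $X$ has no vertices and every set is full, or it has at least $\eps n$ vertices and every set containing one is full. So $c_{-1}=2$ works.

Let $k\geq0$. By taking $c_k$ large we may assume that $r$ is large. If $n$ is too small for Lemma \ref{links}, then $n\leq r^C$, and $S\neq V$ has probability at most $ne^{-s/n}\leq e^{-r}$. So assume that all links are $\eps$-good. Put
\[ w=r^{2c_{k-1}},\qquad\beta=e^{-r^2},\qquad p=\eps/(8w^{k+1}), \]
and let $W$ be a $w$-sample. Apply the inductive hypothesis with $r^2$ in place of $r$. For a fixed link and a fixed set $T'$ with $|T'|\leq2e^r$, the set $T'\cup W$ fails to be full for that link with probability at most $\beta$.

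Let $Q(U)$ be the quotient of $Z^k(X[U];\Z_2)$ by the restrictions of cocycles of $X$. We must show that $Q(T\cup S)$ is likely to vanish.

\emph{Step 1: restriction is usually injective.} If $v\notin U$ is a vertex and $U$ is full for $X_v$, then $Q(U\cup v)\to Q(U)$ is injective. Indeed, a class in the kernel has a representative $v*\psi$ with $\psi$ a cocycle of $X_v[U]$, and $\psi$ extends to $X_v$. Adding one element at a time, we obtain for fixed $T'\subseteq T''$ with $|T''|\leq2e^r$ that
\begin{equation}\label{inject}
\Pr\big[Q(T''\cup W)\to Q(T'\cup W)\text{ is not injective}\big]\leq2e^r\beta.
\end{equation}

\emph{Step 2: a nonzero class has a chance to die.} Call $U$ \emph{typical} if, with probability at least $1-\sqrt\beta$, it is full for all links $X_\tau$ with $\tau\subseteq W$. Let $U$ be typical with $|U|\leq e^r$, and let $\omega$ represent a nonzero class of $Q(U)$. We claim that with probability at least $p$ the cocycle $\omega$ does not extend to a cocycle of $X[U\cup W]$.

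Suppose otherwise. Extend $\omega$ to a cochain $\phi$ on $X$ block by block, in order of increasing $|\tau|$. On the $\tau$-block choose $\phi$ so that $\delta\phi$ vanishes on that block if this is possible, and arbitrarily if not.

Consider an outcome $W$ for which $\omega$ extends to a cocycle $\omega'$ of $X[U\cup W]$ and $U$ is full for all links $X_\tau$ with $\tau\subseteq W$. We modify $\omega'$ to agree with $\phi$, one block at a time in the same order. On reaching $\tau\subseteq W\setminus U$, the two agree on the blocks of all proper subsets of $\tau$. So $\omega'$ shows that the choice above was possible, and $(\phi-\omega')_\tau$ is a cocycle on $X_\tau[U]$. Extend it to a cocycle $\psi$ of $X_\tau$ and add $\tau*\psi$ to $\omega'$. This keeps $\omega'$ a cocycle and leaves the earlier blocks unchanged. At the end $\omega'=\phi$ on $X[U\cup W]$.

Thus $\phi$ is a cocycle on $X[U\cup W]$ with probability at least $1-p-\sqrt\beta\geq1-2p$. Looking at the first $k+2$ points of $W$, we get $\norm{\delta\phi}\leq2pn^{k+2}$. By expansion there is a cocycle $z$ of $X$ with $\norm{\phi-z}\leq2pn^{k+1}/\eps$. Hence $\phi=z$ on $X[W]$ with probability at least $1-2pw^{k+1}/\eps=3/4$.

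By \eqref{inject}, there is an outcome in which both events occur and $Q(U\cup W)\to Q(W)$ is injective. Then $\phi$ represents zero in $Q(U\cup W)$, so $\omega$ represents zero in $Q(U)$. This contradiction proves the claim.

\emph{Step 3: all classes die.} Put $t=w^{k+1}\lceil r^2/p\rceil\leq r^C$. For large $c_k$ the sample $S$ begins with independent $w$-samples $W_0,\dots,W_t$. Let $U_i=W_0\cup\dots\cup W_i$. Call $i<t$ a \emph{success} if $U_i$ is not typical, or $Q(U_i)=0$, or $Q(U_{i+1})\to Q(U_i)$ is not surjective. By Step 2, a success has probability at least $p$ given $W_0,\dots,W_i$. So there are at least $w^{k+1}$ successes, except with probability $w^{k+1}\beta$.

Each $U_i$ contains $W_0$. By the inductive hypothesis and Markov's inequality, $U_i$ fails to be typical with probability at most $(w+1)^{k+1}\sqrt\beta$. Conditioning on all points outside $W_0$, we can also apply \eqref{inject} to each map in
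\[ Q(T\cup S)\to Q(U_t)\to\dots\to Q(U_0). \]
All these failure probabilities sum to at most $r^Ce^r\sqrt\beta\leq e^{-r}$. If no failure occurs, then the dimension of $Q(U_i)$ never rises, and each success lowers it unless it is already zero. Since $\dim Q(U_0)\leq w^{k+1}$, we get $Q(T\cup S)=0$.
\end{proof}

The next lemma is a real version of the fat face argument of \cite{EK}.

\begin{lemma}\label{small}
Let $k\geq0$ and let all links be $\eta$-expanding over $\R$. There is $\theta\geq\eta^C$ such that every real $k$-cochain $g$ supported on at most $(\theta n)^{k+1}/(k+1)!$ simplexes satisfies $\norm{\delta g}_2^2\geq\theta n\dist(g,Z^k)^2$.
\end{lemma}
\begin{proof}
Call the simplexes in the support of $g$ \emph{heavy}. Going down in dimension, call $\tau$ heavy if it has more than $\theta n$ heavy cofaces. The bound on the support implies that $\emptyset$ is not heavy. Let $\mathcal F$ consist of the simplexes of dimension at most $k$ that contain a heavy simplex. If $\tau\notin\mathcal F$ and $\tau\cup x\in\mathcal F$, then $\rho\cup x$ is heavy for some $\rho\subseteq\tau$ that is not heavy. So at most $2^k\theta n$ vertices $x$ have this property.

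Replace $g$ by the shortest element of $g+Z^k$ supported on $\mathcal F$. Then $g_\tau$ is minimal for every $\tau\in\mathcal F$. Put $A_j=n^{-j}\sum_{\tau\in\mathcal F,\,|\tau|=j}a_\tau$, so that $A_0=0$ and $A_{k+1}=a_\emptyset$. Summing over all simplexes of size $j$ gives
\[ n^{-j}\sum a_\tau=\tbinom{k+1}{j}a_\emptyset,\qquad n^{-j}\sum b_\tau=\tbinom{k+2}{j}b_\emptyset. \]
Hence, summing \eqref{density} over the members of $\mathcal F$ of size $j$, we get
\[ \eta A_j\leq K(b_\emptyset+A_{j-1}+\theta a_\emptyset) \]
with $K\geq1$ depending only on $k$. Iteration yields $a_\emptyset\leq(k+1)(K/\eta)^{k+1}(b_\emptyset+\theta a_\emptyset)$. For $\theta=(\eta/K)^{k+1}/(2k+2)$ this says $\theta a_\emptyset\leq b_\emptyset$, as required.
\end{proof}

\begin{lemma}\label{transfer}
Let $k\geq0$, let $X$ and all its links be $\eps$-good, and let all links be $\eta$-expanding over $\R$. Put $r=\lceil C\eps^{-1}\log(1/\eta)\rceil$ and $s=r^{c_k}$, and let $0<\mu\leq1$. Suppose that, with probability at least $1/2$ over an $s$-sample $S$, all nonzero eigenvalues of $L^{\rm up}_{k-|\tau|}(X_\tau[S])$ for $0\leq|\tau|\leq k+1$ are at least $\mu$. Then $X$ is $(\eta\mu/s)^C$-expanding over $\R$.
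\end{lemma}
\begin{proof}
Fix a real $k$-cochain $f$, and form blocks with respect to $S$. Call a simplex $\tau$ disjoint from $S$, with $|\tau|\leq k+1$, \emph{admissible} if $S$ is full for $X_\rho$ for all $\rho\subseteq\tau$. By Lemma \ref{sampling}, the expected number of $k$-simplexes outside admissible blocks is at most $2^{k+1}e^{-r}n^{k+1}$. Put
\[ B=\sum_\sigma n^{-|\sigma\setminus S|}\,(\delta f)(\sigma)^2. \]
Since $\E\,n^{|\sigma\cap S|}\leq\sum_{\rho\subseteq\sigma}s^{|\rho|}$, we have $\E B\leq((1+s)/n)^{k+2}\norm{\delta f}_2^2$. Fix $S$ satisfying the eigenvalue hypothesis, for which both quantities are at most five times their expectations.

Go through the admissible $\tau$ in order of size, starting from $g=f$. Project the restriction of $g_\tau$ to $X_\tau[S]$ orthogonally onto the cocycles. Extend the projection to a cocycle $\psi$ of $X_\tau$ by Lemma \ref{real}, and subtract $\tau*\psi$ from $g$. At the end $g\in f+Z^k$, and on each admissible block $g$ is orthogonal to the cocycles of $X_\tau[S]$.

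Let $\alpha_\tau$ and $\beta_\tau$ be the weights of $g$ and $\delta f$ on the $\tau$-block. By \eqref{local},
\[ \mu\alpha_\tau\leq(k+2)\Big(\beta_\tau+\sum_{x\in\tau}\alpha_{\tau\setminus x}\Big) \]
for admissible $\tau$. Let $A_j$ be the sum of $n^{-j}\alpha_\tau$ over admissible $\tau$ of size $j$. Subsets of admissible simplexes are admissible, so $\mu A_j\leq(k+2)(B+A_{j-1})$, with $A_{-1}=0$. Hence $A_j\leq C\mu^{-k-2}B$.

Write $g=g'+g''$, where $g'$ is the part on admissible blocks. Then
\[ n\norm{g'}_2^2\leq n^{k+2}\sum_jA_j\leq C(s/\mu)^{k+2}\norm{\delta f}_2^2. \]
By the choice of $r$, Lemma \ref{small} applies to $g''$ and gives
\[ \theta n\dist(g'',Z^k)^2\leq\norm{\delta g''}_2^2\leq2\norm{\delta f}_2^2+2n\norm{g'}_2^2. \]
The lemma follows, since $\dist(f,Z^k)\leq\norm{g'}_2+\dist(g'',Z^k)$.
\end{proof}

\subsection{Main Results}\label{main}
Here is the Cheeger inequality for the cochain complex.

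\begin{theorem}\label{cheeger}
Let $k\geq0$, and let $X$ be a simplicial complex on $n$ vertices with $h^k>0$.
\begin{enumerate}
\item There is $C$, depending only on $k$, such that
\[ \lambda^k\geq n\exp\big(-(2n/h^k)^C\big). \]
\item If $k=1$, then for an absolute constant $C$,
\[ \lambda^1\geq n\exp\big(-C(n/h^1)^2\log^3(2n/h^1)\big). \]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (1)]
We show by induction on $k\geq-1$ that an $\eps$-good complex is $\exp(-\eps^{-C})$-expanding over $\R$. The theorem is the case $\eps=h^k/2n$. For $k=-1$, expansion over either field means that the number of vertices is zero or at least $\eps n$.

Let $k\geq0$. If $n$ is too small for Lemma \ref{links}, then $n\leq\eps^{-C}$ and Lemma \ref{integer} suffices. Otherwise all links are $\eps$-good. By induction they are $\eta$-expanding over $\R$ with $\log(1/\eta)\leq\eps^{-C}$. So $s\leq\eps^{-C}$ in Lemma \ref{transfer}, and Lemma \ref{integer} allows $\mu=s^{-s^{k+1}}$. Finally, $\log(s/\eta\mu)\leq\eps^{-C}$.
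\end{proof}

Part (2) requires a better value of $\mu$ and is proved in Appendix \ref{app}.

We turn to the negative results. The first shows that the exponential in Theorem \ref{cheeger} is necessary, and that part (2) is sharp apart from the logarithms.

\begin{proposition}\label{sharp}
Let $m\geq2$. For all integers $d\geq1$ and $N\geq C$ there is an $m$-complex on $n=Nd$ vertices, with complete $(m-1)$-skeleton and at most $Cdn^m$ simplexes of dimension $m$, such that
\[ h^{m-1}\geq cd\qquad\text{and}\qquad\lambda^{m-1}\leq d\exp(-cN^m). \]
In particular, $\lambda^{m-1}\leq n\exp(-c(n/h^{m-1})^m)$.
\end{proposition}

The second shows that $n$ cannot be replaced by the maximum degree, whatever function is used in place of the exponential.

\begin{proposition}\label{bounded}
Let $1\leq k\leq m-1$. There is a bounded degree family of contractible pure $m$-complexes on $n\to\infty$ vertices with
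\[ h^k\geq c,\qquad h_{k+1}\geq c,\qquad\lambda^k=\lambda_{k+1}\leq e^{-cn}. \]
\begin{enumerate}
\item If $k=m-1$, every $(m-1)$-simplex has at most three cofaces.
\item If $k\leq m-2$, the complexes are simplicial $m$-balls.
\end{enumerate}
\end{proposition}

By Lemma \ref{integer}, the nonzero eigenvalues in any bounded degree family are at least $e^{-Cn}$, with $C$ depending also on the degree bound. So this rate is optimal.

Proposition \ref{sharp} follows from the next two lemmas. The first treats $d=1$. It uses Newman's coloring lemma \cite[Lemma 3]{Newman}: for $m\geq2$, an $m$-complex of bounded degree on $v$ vertices has a proper vertex coloring with $O(v^{1/m})$ colors in which distinct $(m-1)$-simplexes receive distinct sets of colors.

\begin{lemma}
For $N\geq C$ there is an $m$-complex $Y$ on $N$ vertices, with complete $(m-1)$-skeleton and at most $CN^m$ simplexes, such that $h^{m-1}(Y)\geq c$ and $\lambda^{m-1}(Y)\leq\exp(-cN^m)$.
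\end{lemma}
\begin{proof}
We first build a complex $T$ in which some $(m-1)$-simplexes are marked. Begin with one $m$-simplex and mark one of its faces. Then perform the following stage $t$ times.
\begin{enumerate}
\item[(a)] Write the last marked simplex as $\kappa v_0v_1$, with $|\kappa|=m-2$. Take new vertices $v_2,v_3,v_4$, and add the simplexes $\kappa v_iv_{i+1}v_{i+2}$ for $i=0,\dots,4$, with indices modulo $5$. Mark, in order, $\kappa v_1v_2$, $\kappa v_2v_3$, $\kappa v_3v_4$, $\kappa v_4v_0$ and $\kappa v_4v_1$.
\item[(b)] Write the last marked simplex as $u_1\cdots u_m$, and take new vertices $u_{m+1},\dots,u_{2m}$. For $j=1,\dots,m$, add $u_j\cdots u_{j+m}$ and mark $u_{j+1}\cdots u_{j+m}$.
\end{enumerate}
No vertex occurs in more than two stages, so $T$ has bounded degree.

Let $A$ be the coboundary matrix with its columns restricted to the marked simplexes. In the order of construction, $A$ is square and lower triangular with diagonal entries $\pm1$. Suppose $Af$ vanishes on the rows of some stage. In (a), $f_\kappa$ then alternates in sign along $v_0v_1,v_1v_2,v_2v_3,v_3v_4,v_4v_0$, and
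\[ f_\kappa(v_4v_1)=f_\kappa(v_4v_0)+f_\kappa(v_0v_1)=2f_\kappa(v_0v_1). \]
Part (b) copies this value up to sign. Consequently the real solution of $Af=(1,0,\dots,0)^T$ equals $\pm2^t$ on the last marked simplex $x$. Over $\Z_2$, on the other hand, each column of $A^{-1}$ is supported on two consecutive stages and so has bounded weight.

Take $t=\lfloor cN^m\rfloor$, so that Newman's lemma colors $T$ with $N-1$ colors. Identify the $(m-1)$- and $m$-simplexes of $T$ with their color sets; this preserves their incidences. Let $Y$ have as vertices the colors and one more vertex $o$, and give it a complete $(m-1)$-skeleton. Its $m$-simplexes are those of $T$, together with $o\cup\rho$ for every unmarked set $\rho$ of $m$ colors.

Extend $f$ by zero. Then $\norm{\delta f}_2=1$, and \eqref{test} with $z=\partial(o\cup x)$ gives $\lambda^{m-1}(Y)\leq(m+1)4^{-t}$.

Now let $\phi\in C^{m-1}(Y;\Z_2)$. After adding a coboundary, $\phi$ vanishes on $\st o$. Write $\phi=\phi'+\phi''$ for its marked and unmarked parts. The simplexes $o\cup\rho$ show that $\norm{\phi''}\leq\norm{\delta\phi}$. Since $T$ has bounded degree, $\norm{A\phi'}\leq C\norm{\delta\phi}$. The bound on $A^{-1}$ then gives $\norm{\phi'}\leq C\norm{\delta\phi}$.
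\end{proof}

Let $\pi$ be a $d$-to-one map from a set $V$ onto the vertices of $Y$. Let $X$ consist of the subsets of $V$ of size at most $m+1$ whose image is a simplex of $Y$. It has complete $(m-1)$-skeleton and at most $CN^md^{m+1}$ simplexes. The next proof averages over homotopies, as in \cite{MW,Gromov}.

\begin{lemma}
$h^{m-1}(X)\geq cd$ and $\lambda^{m-1}(X)\leq d\,\lambda^{m-1}(Y)$.
\end{lemma}
\begin{proof}
The pullback $\pi^*$ commutes with $\delta$, multiplies the weight of a $j$-cochain by $d^{j+1}$, and satisfies $\partial\pi^*=d\,\pi^*\partial$. Pulling back a cycle that attains $\lambda^{m-1}(Y)$ gives the second inequality.

For the first, choose a uniformly random section $\iota$ of $\pi$, and write $v'=\iota\pi v$. Order $V$, and for $v_0<\dots<v_j$ with $j<m$ define over $\Z_2$
\[ H[v_0,\dots,v_j]=\sum_{i=0}^j[v_0',\dots,v_i',v_i,\dots,v_j], \]
omitting degenerate terms. This is the usual prism operator, and $\partial H+H\partial=1+\iota\pi$. So every $(m-1)$-cochain satisfies
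\[ \phi\equiv\pi^*\iota^*\phi+H^T\delta\phi\pmod{\im\delta}. \]
A given ordered $m$-simplex occurs as an $i$-th term only if its first $i+1$ vertices lie in the image of $\iota$. This has probability at most $d^{-i-1}$, and there are then at most $d^i$ choices of $v_0,\dots,v_{i-1}$. Hence $\E\norm{H^T\delta\phi}\leq C\norm{\delta\phi}/d$. Also $\E\norm{\delta\iota^*\phi}\leq d^{-m-1}\norm{\delta\phi}$. Therefore
\[ \dist(\phi,\im\delta)\leq\frac{d^m\,\E\norm{\delta\iota^*\phi}}{h^{m-1}(Y)}+\E\norm{H^T\delta\phi}\leq\frac Cd\norm{\delta\phi}.\qedhere \]
\end{proof}

This proves Proposition \ref{sharp}. For Proposition \ref{bounded} we use complexes $X=K_0\cup\dots\cup K_{t+1}$, where the $K_i$ are connected subcomplexes of bounded size, and $K_i$ meets $K_j$ exactly when $|i-j|\leq1$. Let $K_{[a,b]}$ be the union of the pieces with $a\leq i\leq b$.

\begin{lemma}\label{chain}
Let $k\geq1$. Suppose that for all $0\leq a\leq b\leq t+1$ the inclusion $K_{[a,b]}\subseteq K_{[a-1,b+1]}$ induces zero on $H_j(\,\cdot\,;\Z_2)$ for $1\leq j\leq k$. Then $h^k\geq c$, independently of $t$. If $H_{k+1}(X;\Z_2)=0$, then also $h_{k+1}\geq c$.
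\end{lemma}
\begin{proof}
Let $P$ be a shortest edge path from $K_0$ to $K_{t+1}$. It meets every piece. Define a chain map $\pi$ from $X$ to $P$ over $\Z_2$ as follows. Send each vertex to a vertex of $P$ in a common piece, fixing the vertices of $P$. Send an edge $uv$ to the segment of $P$ from $\pi u$ to $\pi v$, and send higher simplexes to zero. The segments have bounded length because $P$ is a shortest path.

By induction on dimension, choose for each simplex $\sigma$ of dimension at most $k$ a chain $G\sigma$ with
\begin{equation}\label{homotopy}
\partial G\sigma=\sigma+\pi\sigma+G\partial\sigma,
\end{equation}
taking $G=0$ on $P$. The right side is a reduced cycle lying within a bounded number of pieces of $\sigma$. By hypothesis it bounds after adding one piece on each side, and we choose $G\sigma$ there. So all rows and columns of $\pi$ and $G$ have bounded weight.

For a $k$-cycle $z$ we have $\pi z=0$, and hence $\partial Gz=z$. Thus, for a $k$-cochain $\phi$, the cochain $\phi+G^T\delta\phi$ vanishes on cycles and is a coboundary. This gives $\dist(\phi,\im\delta)\leq C\norm{\delta\phi}$. Similarly, for a $(k+1)$-chain $\psi$, the chain $\psi+G\partial\psi$ is a cycle. It is a boundary if $H_{k+1}=0$, and then $\dist(\psi,\im\partial)\leq C\norm{\partial\psi}$.
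\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
(1) Triangulate a M\"obius band so that its core and its boundary are disjoint cycles of equal length. Join it with the boundary of an $(m-2)$-simplex, which does nothing if $m=2$. The core and the boundary become isomorphic $(m-1)$-spheres. Attach a prism collar to the boundary sphere, and call the result $K$. It deformation retracts to the core sphere, and the free end of the collar maps to that sphere with degree $\pm2$.

Let $K_1,\dots,K_t$ be copies of $K$, with the core of $K_{i+1}$ glued to the free end of $K_i$. Let $K_0$ be a cone over the core of $K_1$, and let $K_{t+1}$ be the free end of $K_t$. An $(m-1)$-simplex in a core has three cofaces, and the others have at most two. The complex $K_{[a,b]}$ is contractible if $a=0$, and otherwise it deformation retracts to the sphere $K_{a-1}\cap K_a$. So each inclusion in Lemma \ref{chain} has degree $\pm2$ or a contractible target, and the lemma applies.

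(2) Let $M_0=S^k\times B^{m-k}$ be a standard tubular neighborhood of $S^k$ in $S^m$. There is a smooth embedding $e$ of $M_0$ in its own interior that has degree $2$ on $H_k$. To see this when $m=k+2$, join two parallel copies of $S^k$ by a tube respecting their orientations. The resulting sphere is an oriented submanifold of $S^m$ of codimension two, so its normal bundle is trivial. For larger $m$, take the product with a ball.

Put $M_i=e^i(M_0)$, and let $E_i$ be the closure of $S^m\setminus M_i$. Set
\[ K_0=E_0,\qquad K_i=M_{i-1}\cap E_i\quad(1\leq i\leq t),\qquad K_{t+1}=M_t. \]
Fix a smooth triangulation of $\partial M_0$ and carry it to $\partial M_1$ by $e$. Smooth triangulations of the boundary of a manifold extend to the manifold \cite{Munkres}, so we can extend these to $K_0$, to $K_1$ and, separately, to $M_0$. Transport the results by powers of $e$ and subdivide barycentrically. This triangulates $X=S^m$ with pieces of bounded size.

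With $M_{-1}=E_{t+1}=S^m$, we have $K_{[a,b]}=M_{a-1}\cap E_b$ and $M_{a-1}\cup E_b=S^m$. The Mayer--Vietoris sequence gives natural isomorphisms
\[ \widetilde H_j(K_{[a,b]})\cong\widetilde H_j(M_{a-1})\oplus\widetilde H_j(E_b),\qquad0\leq j\leq m-2. \]
By Alexander duality $E_b$ is connected, so the pieces are connected. Each inclusion $M_{i+1}\subseteq M_i$ is zero on reduced $\Z_2$ homology and cohomology. By Alexander duality again, each inclusion $E_i\subseteq E_{i+1}$ is zero on reduced $\Z_2$ homology in the degrees above. So Lemma \ref{chain} applies.

We bound the eigenvalue in both cases at once. In case (1), put $M_i=K_{[i+1,t+1]}$ as well. A fixed cycle $z$ generating $H_k(M_t;\Z)$ represents $\pm2^t$ times a generator of $H_k(M_0;\Z)\cong\Z$. Since $H^k(X;\Z)=H^{k+1}(X;\Z)=0$, the coboundary map induces an isomorphism
\[ H^k(M_0;\Z)\cong H^{k+1}(X,M_0;\Z)=H^{k+1}(K_0,K_0\cap K_1;\Z). \]
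Fix a relative cocycle $\omega$ generating the last group; it does not depend on $t$. Then $\omega=\delta f$ for a cochain $f$ whose restriction to $M_0$ generates $H^k(M_0;\Z)$. So $\langle f,z\rangle=\pm2^t$, and \eqref{test} gives $\lambda^k\leq C4^{-t}$, while $n\leq Ct$.

Finally, in case (2) delete one $m$-simplex from the PL sphere $X$ to obtain a ball. Both complexes have trivial homology in dimensions $k$ and $k+1$, so $h^k$, $h_{k+1}$, $\lambda^k$ and $\lambda_{k+1}$ depend only on the matrix $\partial_{k+1}$, which is unchanged.
\end{proof}

Expansion in all dimensions at once does not restore the spectral gap.

\begin{corollary}\label{all}
Let $m\geq2$. Suppose there is an infinite bounded degree family of $m$-complexes with $h^0,\dots,h^{m-1}$ bounded away from zero. Then there is such a family in which $\lambda^{m-1}$ is exponentially small in the number of vertices.
\end{corollary}

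The hypothesis is proved in \cite{CL} for $m=2$ and in the preprint \cite{OAI} for $m\geq3$. It is not used elsewhere in this paper.

\begin{proof}
Here constants may depend on the family. Let $E$ be a member with $n$ vertices. Run a depth-first search until the finished and unvisited sets have equal size. The current path separates these sets, so by expansion its length is at least $cn$.

Take $X$ from Proposition \ref{bounded}(1) with $t=\lfloor cn\rfloor$, and identify its induced path $P$ with a path of $E$. Extend $\pi$ and $G$ to $E$ by the identity and by zero. By \eqref{homotopy}, a cochain of dimension less than $m$ on $E\cup X$ satisfies $\phi\equiv\pi^T(\phi|_E)+G^T\delta\phi$ modulo coboundaries. Hence
\[ \dist(\phi,\im\delta)\leq C\dist(\phi|_E,\im\delta)+C\norm{\delta\phi}\leq C\norm{\delta\phi}. \]
After subtracting a coboundary, the cochain $f$ of the previous proof vanishes on $P$. Extend it by zero and apply \eqref{test}.
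\end{proof}

\section{Discussion and Open Problems}

Our results identify density as the condition under which coboundary expansion implies spectral expansion. Consider $m$-complexes with complete $(m-1)$-skeleton, $m\geq2$, and let $d$ be the average number of cofaces of an $(m-1)$-simplex. Up to a constant, the normalized coboundary expansion of \cite{GW} is $h^{m-1}/d$. The normalized spectral gap lies between $\lambda^{m-1}/n$ and $\lambda^{m-1}/h^{m-1}$. If $d/n$ stays bounded away from zero, Theorem \ref{cheeger} shows that the first kind of expansion forces the second. Proposition \ref{sharp} shows that this fails for densities tending to zero arbitrarily slowly.

Three questions remain.
\begin{enumerate}
\item The exponent -- For $k\geq2$, what is the best power of $n/h^k$ in Theorem \ref{cheeger}? It is at least $k+1$, while the exponent from our proof grows at least factorially in $k$.
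\item The logarithms -- Does $\lambda^1\geq n\exp(-C(n/h^1)^2)$ always hold? This would match Proposition \ref{sharp} up to the value of the constant.
\item Other coefficients -- Our examples use a map that vanishes modulo $2$ and is expanding over $\R$. How small can $\lambda^k$ be if the same Cheeger bound is assumed modulo every prime?
\end{enumerate}

\appendix
\section{The Sharp Exponent in Dimension One}\label{app}

We prove Theorem \ref{cheeger}(2). The idea is that, up to a coboundary, a $1$-cocycle on a sample is determined by its values on a subset of roughly $n/h^1$ vertices.

Let $h^1(X)\geq d>0$. Deleting the edges that lie in no triangle, and then the isolated vertices, preserves this bound. It removes only zero columns from $\delta^1$, both for $X$ and for its induced subcomplexes. In the lemmas below we may therefore assume that every edge lies in at least $d$ triangles and that every vertex $v$ has a neighborhood $N(v)$ of size at least $d$. Call $v$ \emph{bad} if the graph of $X_v$ has Cheeger number less than $d/2$.

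\begin{lemma}\label{bad}
There are at most $192n/d$ bad vertices.
\end{lemma}
\begin{proof}
We may assume $d\geq64$. Give real functions on the vertices the inner product weighted by degree, with norm $\norm\cdot_*$. Let $M$ be the operator that averages over neighbors. Define quadratic forms
\[ D_v(g)=\min_{a\in\R}\sum_{x\in N(v)}(g(x)-a)^2,\qquad D(g)=\sum_vD_v(g)=\norm g_*^2-\norm{Mg}_*^2. \]
Since $\operatorname{tr}M^2\leq n/d$, the span $L$ of the eigenvectors with eigenvalue of modulus at least $1/2$ has dimension at most $4n/d$.

If $v$ is bad, there is a nonempty $A\subseteq N(v)$ with $|A|\leq|N(v)|/2$ and $\norm{\delta(v*A)}<d|A|/2$. So $v*A$ is within distance $|A|/2$ of a cut $\delta P$, where we may take $v\notin P$. Then $\norm{\delta P}\leq3|A|/2$, and $v$ has at least $|A|/2$ neighbors on each side of the cut. The indicator $g$ of $P$ therefore has $D(g)\leq2\norm{\delta P}\leq3|A|$ and $D_v(g)\geq|A|/4\geq D(g)/12$.

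Write $g=g_1+g_2$ with $g_1\in L$ and $g_2\perp L$. Then $D(g)=D(g_1)+D(g_2)$, and
\[ D_v(g_2)\leq\norm{g_2}_*^2/d\leq4D(g)/(3d)\leq D(g)/48. \]
From $D_v(g)\leq2D_v(g_1)+2D_v(g_2)$ we get $D_v(g_1)\geq D(g)/48\geq D(g_1)/48$, and $D_v(g_1)>0$. So on $L/(L\cap\ker D)$, with inner product $D$, the form $D_v$ has trace at least $1/48$. The traces of all the $D_v$ are nonnegative and sum to at most $\dim L$.
\end{proof}

\begin{lemma}\label{walk}
Let $\Gamma$ be a graph on a subset of $V$ with Cheeger number at least $d$, and let $x,x'$ be vertices of $\Gamma$. Let $R$ be a $t$-sample with $t\leq n$. Except with probability $C\log(2n/d)e^{-ctd/n}$, some walk from $x$ to $x'$ has all its interior vertices in $R$.
\end{lemma}
\begin{proof}
Take independent samples $R_1,R_2$ whose lengths are Poisson with mean $t/4$. Each contains the elements of $V$ independently with probability $q=1-e^{-t/4n}\geq t/8n$. Their total length is at most $t$ with probability at least $1/2$. So, at the cost of a factor $2$, we may replace $R$ by $R_1\cup R_2$.

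Let $\nu$ be the number of vertices of $\Gamma$. Start with $A$ equal to the neighborhood of $x$, so that $|A|\geq d$. While $A$ has an unexamined vertex $y$, examine it: let $e(y)$ be its number of neighbors outside the current $A$, and add these to $A$ if $y\in R_1$. We show that the final $A$ is likely to have more than $2\nu/3$ elements.

Fix $a>0$ and put $\xi_y=\min\{1,e(y)/a\}$. Since $1-e^{-\xi}\geq\xi/2$ on $[0,1]$, the process
\[ \exp\sum_{y\text{ examined}}\xi_y\big(q/2-1_{y\in R_1}\big) \]
is a supermartingale. Suppose that the final $A$ has $a/2<|A|\leq\min\{a,2\nu/3\}$. Then $\sum_{y\in A\cap R_1}\xi_y\leq|A|/a\leq1$.

We claim that also $\sum_{y\in A}\xi_y\geq d/16$. This is clear if $H=\{y\in A:e(y)\geq a\}$ has at least $d/4$ elements. Otherwise $A'=A\setminus H$ has $|A'|\geq3|A|/4$. At least $d|A'|/2$ edges leave $A'$, and at most $d|A'|/4$ of them end in $H$. So $\sum_{y\in A'}\xi_y\geq d|A'|/4a\geq d/16$, as claimed.

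By Markov's inequality the supposed event has probability at most $e^{1-qd/32}$. Sum this over $a=d,2d,4d,\dots$ below $2n$, and repeat the argument from $x'$. If both final sets exceed $2\nu/3$, they share at least $\nu/3\geq d/3$ vertices. Except with probability $e^{-qd/3}$, one of these lies in $R_2$, which gives the walk.
\end{proof}

\begin{lemma}\label{samplegap}
Let $h^1(X)\geq\eps n$ and $s\geq1/\eps\geq2$. With probability at least $3/4$ over an $s$-sample $S$, all nonzero eigenvalues of $L_1^{\rm up}(X[S])$ are at least $\exp(-C\eps^{-2}\log^3s)$.
\end{lemma}
\begin{proof}
Put $t=\lceil C\eps^{-1}\log s\rceil$. If $\min\{n,s\}\leq t+3$, use Lemma \ref{integer}. Otherwise let $R$ consist of the first $t+3$ sample points and the bad vertices in $S$, where $d=\eps n$. By Lemma \ref{bad}, $|R|\leq Ct$.

Any three sample points are independent of at least $t$ of the first $t+3$. A union bound over triples, using Lemma \ref{walk} for (ii), shows that with probability at least $3/4$:
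\begin{enumerate}
\item[(i)] every edge of $X[S]$ forms a triangle with a vertex of $R$;
\item[(ii)] for every vertex $v\in S\setminus R$, any two vertices of $X_v[R]$ are joined by a path in $X_v[R]$.
\end{enumerate}

Assume (i) and (ii). Let $f$ be a real $1$-cochain of $X[S]$ with $\norm{\delta f}_2=1$. For each $v\in S\setminus R$ with a neighbor in $R$, fix one such neighbor $w_v$. After adding a coboundary, $f(vw_v)=0$ for all these $v$. Let $\bar f$ be the restriction of $f$ to $X[R]$.

By (ii), for each edge $vw$ with $v\notin R$ and $w\in R$, the value $f(vw)$ is within $s$ of the sum of $\bar f$ along a fixed path from $w_v$ to $w$ in $X_v[R]$. By (i), each remaining value $f(uv)$ is within $1$ of $f(uw)+f(wv)$ for a fixed $w\in R$. So there is an integer matrix $J$ of norm at most $s^C$ with $\norm{f-J\bar f}_2\leq s^C$.

The integer matrix $\delta J$ has at most $|R|^2$ columns and norm at most $s^C$, and $\norm{\delta J\bar f}_2\leq s^C$. By Lemma \ref{integer}, $\bar f$ is within $s^{C|R|^2}$ of some $y\in\ker\delta J$. Hence $f$ is within $s^{C|R|^2}\leq\exp(C\eps^{-2}\log^3s)$ of the cocycle $Jy$.
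\end{proof}

\begin{proof}[Proof of Theorem \ref{cheeger}(2)]
Put $\eps=h^1/2n$. If $n$ is too small for Lemma \ref{links}, choose $1/\eps\leq s\leq\eps^{-C}$ so that $S=V$ with probability at least $1/2$. Lemma \ref{samplegap} then gives the result, the factor $n\leq\eps^{-C}$ being absorbed in the constant.

Otherwise all links are $\eps$-good. They are then $(\eps^2/2)$-expanding over $\R$: this is immediate for links of edges, and for links of vertices it is \eqref{graph} applied to each component. So $1/\eps\leq s\leq\eps^{-C}$ in Lemma \ref{transfer}. By \eqref{graph} again, the nonzero eigenvalues of a graph on at most $s$ vertices are at least $s^{-3}$. In dimension $-1$ they are at least $1$. Together with Lemma \ref{samplegap}, this lets us apply Lemma \ref{transfer} with $\mu=\exp(-C\eps^{-2}\log^3(1/\eps))$.
\end{proof}

\end{document}
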